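\documentclass{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\lap}{\lessapprox}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sT}{\mathsf T}
\newcommand{\ul}{u^\flat}
\newcommand{\uh}{u^\sharp}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Superpolynomial existence time for Whitham-type models]{Superpolynomial existence time for the Whitham equation and a Whitham--Boussinesq system in the long wave regime}
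\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the lifespan of solutions of the Whitham equation and of a one-dimensional Whitham--Boussinesq system in terms of the nonlinearity parameter $\epsilon$ and the shallowness parameter $\mu$. For data in $H^s$, $s>\frac32$, without spatial localization, and for $\mu\ge\epsilon^{4^-}$, the lifespan is at least $\epsilon^{(-1)^+}\mu^{-(2s-3)/4}$. In the long wave regime $\mu\sim\epsilon$, where earlier bounds reduce to $\epsilon^{-1}$, smooth solutions therefore outlive every power of $\epsilon^{-1}$. For large $s$ we also obtain the lifespans $\epsilon^{(-9)^+}$ for the equation and $\epsilon^{(-8)^+}$ for the system, uniformly in this range of $\mu$.

The proof uses interaction Morawetz estimates in an intermediate band of frequencies. The modulational stability of long Stokes waves gives these estimates a favourable sign, so that very little energy crosses the band.
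\end{abstract}

\maketitle

\section{Introduction}

\subsection{General setting}
Full dispersion models for surface waves combine a shallow water nonlinearity with the exact phase velocity
\[
m(\xi)=\sqrt{\tanh(\xi)/\xi}
\]
of linear gravity waves. We consider two such models on the real line: the Whitham equation
\begin{equation}\label{W}
\partial_t\eta+m(\sqrt\mu D)\partial_x\eta+\epsilon\eta\partial_x\eta=0,
\end{equation}
and the Whitham--Boussinesq system of Hur and Pandey \cite{HP},
\begin{equation}\label{WB}
\partial_t\eta+\partial_xv+\epsilon\partial_x(\eta v)=0,\qquad
\partial_tv+m^2(\sqrt\mu D)\partial_x\eta+\epsilon v\partial_xv=0 .
\end{equation}
The parameter $\epsilon\in(0,1]$ is the ratio of amplitude to depth, and $\sqrt\mu\in(0,1]$ is the ratio of depth to wavelength. One speaks of the \emph{long wave regime} when $\mu\sim\epsilon$, and of the \emph{small data regime} when $\mu\sim1$. Solutions of \eqref{WB} are measured in the norm $\norm{(\eta,v)}_{V^s_\mu}=\norm{(\eta,m^{-1}(\sqrt\mu D)v)}_{H^s}$.

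Dispersion is weak at high frequencies, and steep solutions of \eqref{W} break \cite{Hur}. The energy method excludes breaking up to the hyperbolic time $\epsilon^{-1}$. In the long wave regime one cannot go further by proving decay, because \eqref{W} has solitary waves there \cite{EGW}. We show instead that the transfer of energy to high frequencies is extremely slow.

\subsection{Former well-posedness results}\label{sec:former}
We use the following local theory; see \cite{KLPS,Pa} and \cite[Sections 4.3 and 5.4]{PSTT}. For $s>\frac32$, equation \eqref{W} is locally well-posed in $H^s$, and \eqref{WB} is locally well-posed in $V^s_\mu$ provided that $\inf(1+\epsilon\eta_0)>0$. The existence time is bounded below in terms of the norm of the data and of this infimum. The flow is continuous, and higher regularity persists. We write $T^*$ for the maximal existence time.

Pilod, Selberg, Taki and Tesfahun \cite{PSTT} used refined Strichartz estimates to prove $T^*\gtrsim\epsilon^{-1}(\mu/\epsilon)^{\frac14^-}$ for both models when $s>\frac{13}8$. They also treated the two-dimensional system. For \eqref{W} and $s>\frac{11}4$, Kamet and Tesfahun \cite{KT} raised this to $\epsilon^{-1}(\mu/\epsilon)^{\frac13}$. Ehrnstr\"om and Wang \cite{EW} obtained $T^*\gtrsim\epsilon^{-2}$ for \eqref{W} in $H^3$ with $\mu=1$, by the modified energy method of \cite{HITW}. After the rescaling \eqref{scaling} below, their theorem gives $\epsilon^{-1}(\mu/\epsilon)$ for $\epsilon\ll\mu^{1/4}$. All these bounds are at most $\epsilon^{-2}$, and all reduce to $\epsilon^{-1}$ in the long wave regime. Related questions for capillary systems and for the water waves equations are studied in \cite{KT,TS,FM}.

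For one-dimensional \emph{cubic} equations with phase rotation symmetry and nonlocalized data of size $\epsilon$, Ifrim and Tataru \cite{IT1,IT2,IT3,IT4} proved, under a conservativity assumption, global existence in the defocusing case and the lifespan $\epsilon^{-8}$ in the focusing case. Their theorems do not cover \eqref{W} or \eqref{WB}, which are quadratic and have degenerate dispersion at frequency zero. For quadratic quasilinear Klein--Gordon equations, the lifespan $\epsilon^{-4}$ is obtained in \cite{HIT}.

\subsection{Main results}
We begin with the Whitham equation.

\begin{thm}\label{thm:W}
Let $s>\frac32$, $0<\gamma<1$ and $N_0\ge1$. There is $\epsilon_0>0$ such that, whenever
\[
0<\epsilon\le\epsilon_0,\qquad \epsilon^{4-\gamma}\le\mu\le1,\qquad \norm{\eta_0}_{H^s}\le N_0,
\]
the $H^s$ solution of \eqref{W} with datum $\eta_0$ satisfies
\begin{equation}\label{time1}
T^*\ge\epsilon^{-1+\gamma}\mu^{-\frac{2s-3}4}.
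\end{equation}
If moreover $s\ge s_0(\gamma)$, where $s_0(\gamma)$ depends only on $\gamma$, then also
\begin{equation}\label{time2}
T^*\ge\epsilon^{-9+\gamma}.
\end{equation}
\end{thm}

\begin{thm}\label{thm:WB}
Theorem \ref{thm:W} holds for the system \eqref{WB} and data with $\norm{(\eta_0,v_0)}_{V^s_\mu}\le N_0$, with $\epsilon^{-8+\gamma}$ on the right of \eqref{time2}.
\end{thm}

\begin{cor}\label{cor}
Consider \eqref{W} or \eqref{WB} with $\mu\sim\epsilon\to0$ and fixed data. If the data are in $H^\infty$, then $\epsilon^NT^*\to\infty$ for every $N$. If they are in $e^{-a|D|}L^2$ for some $a>0$, then $T^*\ge\exp(c\log^2\epsilon)$ for some $c>0$ and all small $\epsilon$.
\end{cor}

\begin{remark}
In the long wave regime, \eqref{time1} reads $T^*\gtrsim\epsilon^{-\frac{2s+1}4+\gamma}$, which beats the hyperbolic time for every $s>\frac32$. The earlier bounds exceed $\epsilon^{-1}$ only for $\epsilon\lesssim\mu$. Our range of parameters contains this region, and for large $s$ we improve those bounds throughout it. The range also contains parameters with $\mu\ll\epsilon$, for which the nonlinearity initially dominates the dispersion.
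\end{remark}

\begin{remark}
The natural goal, suggested by the computations in \cite{KS}, is global existence for small data. We do not prove this. For $\mu\sim1$ we do not reach arbitrary powers of $\epsilon^{-1}$ either, because the data may then occupy modulationally unstable frequencies. For $\mu\sim1$ and small $s$ the earlier results remain stronger. Unlike \cite{PSTT}, we do not claim that $\norm{\eta(t)}_{H^s}\lesssim\norm{\eta_0}_{H^s}$ on the whole interval; the bound we propagate is \eqref{tail} below. We do not treat the two-dimensional system.
\end{remark}

These results follow from a statement without parameters. Take $\epsilon=\mu=1$. Put $u=\eta$ and $p=9$ for \eqref{W}, and $u=(\eta,m^{-1}(D)v)$ and $p=8$ for \eqref{WB}. Below, $\lambda_0\in(0,1)$ is an absolute constant, fixed after \eqref{sigma} and \eqref{sigmaWB}.

\begin{thm}\label{thm:main}
Let $s>\frac32$ and $0<\gamma<1$. There is $\theta_0>0$ such that for each $\theta\in(0,\theta_0]$ there are $c_0,\delta_0>0$ with the following property. Let $\norm{u_0}_{H^s}\le\delta\le\delta_0$, and assume one of the following.
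\begin{enumerate}
\item[(i)] $\norm{\one_{|D|\ge\delta^\theta}u_0}_{H^s}\le\alpha$, where $e^{-c_0\log^2\delta}\le\alpha\le\delta$. In this case set $\lambda=\lambda_0$.
\item[(ii)] $\norm{\one_{|D|\ge\delta^{-\theta}}u_0}_{H^s}\le\alpha$, where $\alpha=\delta^p$. In this case set $\lambda=\delta^{-2\theta}$.
\end{enumerate}
Then the solution exists for $0\le t\le\delta^\gamma/\alpha$, and on this interval
\begin{equation}\label{tail}
\norm{\one_{|D|\ge\lambda}u(t)}_{H^s}\le\delta^{-\gamma}\alpha .
\end{equation}
\end{thm}

Thus the lifespan is almost the hyperbolic time of the high-frequency tail alone.

\subsection{Strategy and outline}
At the lowest frequencies, where the solitary waves live, we use only conservation laws. In a band $r\le|\xi|\le R$ we estimate the mass, bilinear $L^2_{t,x}$ norms and the $L^6_{t,x}$ norm. Here we follow Ifrim and Tataru \cite{IT1,IT2,IT4}, who build on Planchon and Vega \cite{PV}. From their work we take the corrected density-flux identities, the interaction functionals between translates of the solution, the role of the sign of the sextic term, and the interpolation used when this sign is wrong. The corrections to the densities are of the type used for KdV in \cite{CKSTT}.

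We add two ingredients. First, we identify the dangerous quintic and sextic coefficients by evaluating the identities on Stokes waves. The quintic one vanishes. The sextic one has the sign of the modulational stability index of Hur and Johnson \cite{HJ}, which is favourable for long waves. Second, we do not try to close the estimates in one band. We bound the norms in a band by a small power of $\delta$ times the norms in a wider band. After about $|\log\delta|$ steps, a trivial bound suffices.

Above the band we use an energy estimate. A bounded normal form, in the spirit of \cite{AD}, reduces the action of the low frequencies to a transport term and a remainder that is quadratic in them. One more interaction functional absorbs this remainder, much as Alinhac's ghost weight \cite{Al} does.

Section \ref{sec:multi} contains the multilinear estimates and Section \ref{sec:band} the estimates in the band. The Whitham equation is completed in Section \ref{sec:W} and the system is treated in Section \ref{sec:WB}.

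\subsection{Notation}
\begin{itemize}
\item We write $u=\int e^{ix\xi}\hat u(\xi)\,d\xi$, $\omega(\xi)=\xi m(\xi)$, $L=i\omega(D)$ and $u^{(y)}=u(\cdot+y)$.
\item $\varphi\in C_c^\infty(-2,2)$ is even, $0\le\varphi\le1$, and $\varphi=1$ on $[-1,1]$.
\item Space-time norms are taken over $[0,T]\times\R$.
\item In the setting of Theorem \ref{thm:main},
\[
\Lambda=\delta^{-\theta},\qquad \nu=\delta^{\gamma/10},\qquad \beta=\alpha/\nu .
\]
\item $X\lap Y$ means $X\le\Lambda^CY$ with $C$ depending only on $s$. We choose $\theta_0$ so that $\Lambda^C\le\nu^{-1/2}$ for the finitely many $C$ in our estimates, and then $\delta_0$ so that $\Lambda$ is large.
\item A smooth function is \emph{tame} if its derivatives of each order $j\ge0$ are bounded by $\Lambda^{C_j}$. A tame function supported in a ball of radius $\lap1$ has a Fourier transform of $L^1$ norm $\lap1$.
\item For $\xi\in\R^n$ we put $|\xi|=\max|\xi_j|$, $\Xi=\sum\xi_j$, $\Omega=\sum\omega(\xi_j)$ and $\Gamma_n=\{\Xi=0\}$.
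\end{itemize}

\section{Multilinear estimates}\label{sec:multi}

Until Section \ref{sec:proofW}, $u\in C([0,T];H^\infty)$ solves
\[
\partial_tu+Lu+\sQ(u,u)=0,\qquad \sQ(f,g)=\tfrac12\partial_x(fg),
\]
with a datum as in Theorem \ref{thm:main}. We assume that $T\le\delta^\gamma/\alpha$ and that
\begin{equation}\label{boot}
\sup_{0\le t\le T}\norm{\one_{|D|\ge\lambda}u(t)}_{H^s}\le\beta .
\end{equation}
Our aim is to improve $\beta$ to $\beta/2$. We will often use that
\[
\norm{u(t)}_{L^2}\le\delta\le\nu^{10},\qquad\beta\le\nu^9,\qquad T\beta\le\nu .
\]

\subsection{Resonances}
The function $\omega$ is odd and smooth. It equals $\xi-\xi^3/6+O(\xi^5)$ near $0$, and $\sqrt\xi$ up to exponentially small terms near $+\infty$. On $(0,\infty)$ it is the geometric mean of $\xi$ and $\tanh\xi$, so that $\omega'>0$ and $\omega''/\omega\le\frac12\tanh''/\tanh<0$. Hence
\begin{equation}\label{omega}
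|\omega^{(j)}(\xi)|\lesssim_j\jb\xi^{\frac12-j},\qquad -\omega''(\xi)\sim\xi\jb\xi^{-\frac52}\quad(\xi>0).
\end{equation}

\begin{lem}\label{lem:div}
The zero set of $\Omega$ is $\{\xi_1\xi_2\xi_3=0\}$ on $\Gamma_3$, and $\{(\xi_1+\xi_2)(\xi_1+\xi_3)(\xi_1+\xi_4)=0\}$ on $\Gamma_4$. If a tame function on $\Gamma_3$ or $\Gamma_4$ is supported in $|\xi|\lap1$ and vanishes on this set, then its quotient by $\Omega$ is tame and has the same support.
\end{lem}

\begin{proof}
On $\Gamma_4$ put $t_j=(\xi_1+\xi_{j+1})/2$. Since $\omega$ is odd,
\[
\Omega=4t_1t_2t_3H,\qquad H=\frac18\int_{[-1,1]^3}\omega'''(t\cdot y)\,dy .
\]
All derivatives of $H$ are bounded. If $t_1t_2t_3\ne0$, then $H=\int\omega'''h$, where $h$ is the convolution of the uniform probability densities on the intervals $[-|t_j|,|t_j|]$. The function $h$ is even, nonincreasing on $(0,\infty)$ and supported in $|y|\le3|\xi|$. By \eqref{omega},
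\[
-H=\int\omega''h'\gtrsim\jb\xi^{-\frac52}\int(-y)h'(y)\,dy=\jb\xi^{-\frac52}.
\]
This bound extends to $\Gamma_4$ by continuity, and $\Gamma_3$ is the case $\xi_4=0$. It remains to divide successively by three distinct linear forms, which preserves tameness by Taylor's formula.
\end{proof}

\subsection{Forms and their time derivatives}
A symbol $f$ on $\R^n$ defines the form of degree $n$
\[
f[u](x)=\int f(\xi)e^{ix\Xi}\prod_{j=1}^n\hat u(\xi_j)\,d\xi .
\]
We extend this notation to sums of symbols of different degrees, and write $f[u_1,\dots,u_n]$ when the arguments differ. To keep symbols compactly supported, we treat the interaction of two high frequencies as a forcing term. Put
\[
u_*=(1-\varphi(D/2\lambda))u,\qquad \Pi(\xi_1,\xi_2)=1-(1-\varphi(\xi_1/2\lambda))(1-\varphi(\xi_2/2\lambda)).
\]
Then
\begin{equation}\label{trunc}
\partial_tu+Lu+\tfrac12\partial_x\Pi[u]=F:=-\sQ(u_*,u_*),\qquad\norm{F(t)}_{L^2}\lesssim\beta^2 .
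\end{equation}
We have $\Pi=1$ if $\min|\xi_j|\le2\lambda$, and $\Pi=0$ if $\min|\xi_j|\ge4\lambda$. By \eqref{trunc},
\begin{equation}\label{dt}
\partial_tf[u]=-i(\Omega f+\cN f)[u]+f^F .
\end{equation}
Here $f^F$ is the sum of the $n$ terms in which one argument is replaced by $F$, and
\[
\cN f(\xi_1,\dots,\xi_{n+1})=\frac12\sum_{j=1}^n(\xi_j+\xi_{j+1})\Pi(\xi_j,\xi_{j+1})f(\dots,\xi_j+\xi_{j+1},\dots).
\]
If $f$ is supported in $r_1\le|\xi|\le r_2$, then $\cN f$ is supported in $r_1/2\le|\xi|\le r_2+4\lambda$. Formula \eqref{dt} also holds when the arguments are different translates of $u$, with the $j$th argument repeated in the $j$th term. When all arguments are equal, we symmetrize all symbols.

\subsection{Estimates in a frequency band}
Let $K$ be a large absolute constant and $l_0=\lfloor\log\Lambda/(4\log K)\rfloor$. For $1\le l\le2l_0$ put
\[
r=K^{-l}\lambda,\qquad R=K^l\lambda,
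\]
so that $\Lambda^{-1/2}\lambda\le r\le R\le\Lambda^{1/2}\lambda$. For an interval $I$, let $\cP(I)$ be the set of functions $\chi(D)u$ where $\chi$ is smooth, is supported in $I$, and has a convolution kernel of $L^1$ norm at most $1$. This set is invariant under translations, and conjugation maps it to $\cP(-I)$. Define
\[
\cM_l=\sup_{t\le T}\norm{\one_{r\le|D|\le R}u(t)}_{L^2}^2,\qquad
\cS_l=\sup_{f\in\cP([r,R])}\norm f_{L^6_{t,x}}^6 .
\]
Let $\cB_l$ be the supremum of the quantities
\begin{align}
&\norm{fg}_{L^2_{t,x}}^2,&& f\in\cP([k+r,R]),\quad g\in\cP([-k,k]),\quad 0\le k\le R-r,\label{B1}\\
&\norm{\partial_x(f\bar g)}_{L^2_{t,x}}^2,&& f,g\in\cP([r,R]).\label{B2}
\end{align}
The identity $|f_xg-fg_x|^2=|\partial_x(f\bar g)|^2-\partial_x|f|^2\,\partial_x|g|^2$ shows that also
\begin{equation}\label{B3}
\norm{f_xg-fg_x}_{L^2_{t,x}}^2\le2\cB_l,\qquad f,g\in\cP([r,R]).
\end{equation}
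We fix $l<2l_0$ and drop it from the notation. A prime on these quantities refers to the index $l+1$, and
\[
\cE'=\cM'+\nu\beta^2 .
\]
All estimates are uniform in $l$.

A symbol is \emph{admissible} if it is tame, has degree $2\le n\le8$, and is supported in
\[
cr\le|\xi|\le CR,\qquad|\Xi|\le|\xi|/2,
\]
for absolute constants $c,C>0$. Only finitely many pairs $(c,C)$ occur. They do not depend on $K$, and we choose $K$ large in terms of them. The integral $\int f[u]\,dx$ depends only on the restriction of $f$ to $\Gamma_n$. For such integrals the condition on $\Xi$ can be arranged by a cutoff, so we ignore it.

Let $\Sigma_5$ be the set of points of $\Gamma_5$ at which four entries have the same modulus. Let $\Sigma_6$ be the set of points of $\Gamma_6$ at which all entries have the same modulus.

\begin{lem}\label{lem:multi}
Let $f$ be admissible of degree $n$. The following bounds hold for $t\le T$, and they remain valid, uniformly, if the arguments are arbitrary translates of $u$.
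\begin{enumerate}
\item[(a)] $\norm{f[u](t)}_{L^1}\lap\delta^{n-2}\cM'$ and $\norm{f^F}_{L^1_{t,x}}\lap\delta^{n-2}\nu(\beta^2+\cM')$.
\item[(b)] If $n\ge5$, then $\norm{f[u]}_{L^1_{t,x}}\lap\delta\cB'+(\cB'\cS')^{1/2}+\cS'$.
\item[(c)] If $n\ge7$, or if $n\in\{5,6\}$ and $f=0$ on $\Sigma_n$, then $|\int_0^t\!\int f[u]|\lap\delta(\cB'+\cS')$.
\end{enumerate}
\end{lem}

\begin{proof}
In each variable use a partition of unity whose supports have length $h=10^{-5}cr$, and expand $f$ by Fourier inversion. This writes $f[u]$ as a superposition, of total weight $\lap1$, of products $f_1\cdots f_n$. Here $f_j\in\cP(I_j)$, $|I_j|=h$, and the box $\prod I_j$ contains a point $\xi^*\in\supp f$. Each factor has $L^2_x$ and $L^\infty_x$ norms $\lap\delta$. Order the entries so that $|\xi_1^*|\ge\dots\ge|\xi_n^*|$. The condition on $\Xi$ gives $k:=|\xi_2^*|\ge cr/14$.

At least two factors therefore have $L^2_x$ norm at most $(\cM')^{1/2}$. Since $T\beta^2(\cM')^{1/2}\le\nu(\beta^2+\cM')$, this proves (a).

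Call a pair $(i,j)$ \emph{separated} if $\big||\xi_i^*|-|\xi_j^*|\big|\ge4h$. For such a pair, $\norm{f_if_j}^2_{L^2_{t,x}}\le\cB'$ by \eqref{B1}. If $(1,n-1)$ or $(2,n)$ is not separated, then $n-1$ of the moduli lie within $4h$ of $k$. So there are three cases, and H\"older's inequality gives the following bounds for the $L^1_{t,x}$ norm of the product.
\begin{enumerate}
\item[I.] There are two disjoint separated pairs. The bound is $\delta^{n-4}\cB'$.
\item[II.] $n-1$ moduli lie within $4h$ of $k$, and the remaining index is separated from all the others. The bound is $\delta^{n-5}(\cB'\cS')^{1/2}$.
\item[III.] All moduli lie within $8h$ of $k$. For $n=5$ this would give $|\Xi|\ge k-40h>|\xi^*|/2$ at $\xi^*$, so $n\ge6$. The bound is $\delta^{n-6}\cS'$.
\end{enumerate}
This proves (b).

For (c) we may take $\xi^*\in\Gamma_n$. Only case II with $n=5$ and case III with $n=6$ need a further argument. Relabel so that $\xi_1^*,\dots,\xi^*_{n-1}$ have moduli near $k$, and let $e_j$ be the sign of $\xi_j^*$. On $\Gamma_n$ use the coordinates $\xi_1$ and $t_j=e_j\xi_j-e_1\xi_1$, $2\le j\le n-1$. The line on which all $t_j$ vanish lies in $\Sigma_n$; for $n=6$ this is because the six signs sum to zero. Hence $f=\sum t_jf_{(j)}$ on $\Gamma_n$ with tame $f_{(j)}$.

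Localize $f_{(j)}$ to the box and expand it as before. Up to a constant, the factor $t_j$ replaces $f_1f_j$ by $\partial_x(f_1f_j)$ if $e_j=-e_1$, and by $f_1\partial_xf_j-f_j\partial_xf_1$ if $e_j=e_1$. By \eqref{B2} and \eqref{B3}, both have $L^2_{t,x}$ norm $\lesssim(\cB')^{1/2}$. The product of the other factors has $L^2_{t,x}$ norm $\lap\delta(\cB')^{1/2}$ if $n=5$, and $\lap\delta(\cS')^{1/2}$ if $n=6$.
\end{proof}

\subsection{Testing on Stokes waves}
For every $k>0$, equation \eqref{trunc} with $F=0$ has a formal power series solution
\begin{equation}\label{stokes}
U=A_0+2A\cos\vartheta+2gA^2\cos2\vartheta+O(A^3),\qquad\vartheta=k(x-c_*t),\qquad g=\frac{k\,\Pi(k,k)}{2\omega(k)-\omega(2k)} .
\end{equation}
Its mean and first harmonic are exactly as displayed, and its $n$th harmonic is $O(A^n)$. To construct it, solve $(m(D)-c_*)U+\frac12\Pi[U]=\text{const}$ order by order in cosine polynomials. The first harmonic determines $c_*$, and the higher ones can be solved for because $m(nk)\ne m(k)$. The constant $A_0$ only shifts $c_*$.

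We use finitely many coefficients of $U$, and only to derive identities between symbols. No convergence is needed. We write $\av$ for the mean in $\vartheta$, and $O_j$ for terms of degree at least $j$ in $(A_0,A)$. A sum of symbols $P$ is \emph{null} if, for every $k>0$, the coefficients of $A_0A^4$ and $A^6$ in $\av P[U]$ vanish.

\begin{lem}\label{lem:null}
Let $P=P_4+\dots+P_8$, where $P_n$ is admissible of degree $n$ and $P_4=0$ on $\Gamma_4\cap\{\Omega=0\}$. Then, uniformly in $t\le T$ and in translations of the arguments,
\begin{equation}\label{crude}
\Big|\int_0^t\!\!\int P[u]\Big|\lap\delta^2\cE'+\nu\cB'+\nu^{-1}\cS' .
\end{equation}
If there are no translations and $P$ is null, then
\begin{equation}\label{fine}
\Big|\int_0^t\!\!\int P[u]\Big|\lap\delta^2\cE'+\delta(\cB'+\cS').
\end{equation}
\end{lem}

\begin{proof}
For admissible $e$ of degree at least four, \eqref{dt} and Lemma \ref{lem:multi}(a) give
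\[
\Big|\int_0^t\!\!\int(\Omega e+\cN e)[u]\Big|\lap\delta^2\cE' .
\]
So we may subtract $\Omega e+\cN e$ from $P$. By Lemma \ref{lem:div} we can take $e=P_4/\Omega$ on $\Gamma_4$, which removes $P_4$. Now \eqref{crude} follows from Lemma \ref{lem:multi}(b).

These subtractions preserve nullity, since $(\Omega e+\cN e)[U]=-ic_*\partial_xe[U]$ has mean zero. To prove \eqref{fine}, assume then that $P_4=0$ and that the symbols are symmetric. At a point of $\Sigma_5$, four entries are $\pm k$ and the fifth is $0$, $\pm2k$ or $\pm4k$. In the last two cases, \eqref{omega} gives $|\Omega|\ge2\omega(k)-\omega(2k)\ge2\varsigma$ on $\supp P_5$, for some $\varsigma\gtrapprox1$. A second subtraction, with $e=(1-\varphi(\Omega/\varsigma))P_5/\Omega$, makes $P_5$ vanish at these points.

The coefficient of $A_0A^4$ in $\av P[U]$ is $30P_5(k,k,-k,-k,0)$. So $P_5=0$ on all of $\Sigma_5$. The contribution of $P_5$ to the coefficient of $A^6$ involves only points of $\Sigma_5$. That coefficient is therefore $20P_6(k,k,k,-k,-k,-k)$, and $P_6=0$ on $\Sigma_6$. Lemma \ref{lem:multi}(c) completes the proof.
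\end{proof}

\section{Interaction Morawetz estimates}\label{sec:band}

\subsection{Density-flux identities}
A \emph{weight} is a real, even, tame function that is supported in $[-2R,2R]$ and is constant on $[-r/4,r/4]$.

\begin{lem}\label{lem:flux}
For each weight $a$ there are real, even, symmetric, tame symbols $\rho^a=\rho_2+\rho_3+\rho_4$ and $J^a=J_2+J_3+J_4$, supported in $|\xi|\lesssim R$, such that
\begin{equation}\label{hom}
\rho_2=a\Big(\frac{\xi_1-\xi_2}2\Big)\varphi\Big(\frac{400\,\Xi}r\Big),\qquad
\Omega\rho_n+\cN\rho_{n-1}=\Xi J_n\quad(n=2,3,4),
\end{equation}
where $\rho_1=0$. Consequently,
\begin{equation}\label{law}
\partial_t\rho^a[u]+\partial_xJ^a[u]=-i\cN\rho_4[u]+(\rho^a)^F .
\end{equation}
The symbols $\rho_3$, $\rho_4$ and $\cN\rho_4$ are admissible. If $a(0)=0$, so are $\rho_2$ and all $J_n$.
\end{lem}

\begin{proof}
Let $n\in\{3,4\}$, and suppose that $\rho_{n-1}$ has been constructed. The symbol $\cN\rho_{n-1}$ is odd and symmetric. At a zero of $\Omega$ on $\Gamma_n$, the point $-\xi$ is a permutation of $\xi$, so $\cN\rho_{n-1}$ vanishes there. Define $\rho_n=-\cN\rho_{n-1}/\Omega$ on $\Gamma_n$ by Lemma \ref{lem:div}. Extend it to be constant in the direction $(1,\dots,1)$, and multiply by $\varphi(400\,\Xi/r)$. For $n=2,3,4$ the symbol $\Omega\rho_n+\cN\rho_{n-1}$ now vanishes on $\Gamma_n$, and division by $\Xi$ defines $J_n$.

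On $\Gamma_3\cap\{|\xi|\le r/4\}$ we have $3\cN\rho_2=-\sum\xi_ja(\xi_j)=0$. Hence $\rho_3$, $\rho_4$ and $\cN\rho_4$ are supported where $|\xi|$ is at least $r/8$, $r/32$ and $r/64$, respectively. All symbols are supported in $|\Xi|\le r/200$. If $a(0)=0$, then $\rho_2$ is supported in $|\xi|\ge r/4$. The claims on admissibility follow.
\end{proof}

For weights $a,b$ with $a(0)=0$, and for $y\in\R$, put
\[
P_{a,b}=\rho^a[u]\,J^b[u^{(y)}]-J^a[u]\,\rho^b[u^{(y)}].
\]
We claim that, uniformly in $y$,
\begin{equation}\label{mor}
\Big|\int_0^T\!\!\int P_{a,b}\Big|\lap\delta^2(\cE'+\cB'+\cS').
\end{equation}
To see this, differentiate $\iint_{x<x'}\rho^a[u](x)\rho^b[u^{(y)}](x')\,dx\,dx'$ using \eqref{law}. The fluxes produce $\int P_{a,b}\,dx$. We have $\norm{\rho^a[u]}_{L^1}\lap\cM'\lap\delta^2$ and $\norm{\rho^b[u]}_{L^1}\lap\delta^2$, which bounds the functional itself. Lemma \ref{lem:multi}(a),(b) bounds all the source terms except $(\rho_2^b)^F$. That term contributes $\lap T\delta\beta^2\cM'\lap\delta^2\nu\beta(\cM')^{1/2}\le\delta^2\cE'$. This proves \eqref{mor}.

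We next evaluate the quartic symbol of $P_{a,b}$ at the resonances. Let $\xi_1,\xi_2$ belong to $u$, and $\xi_3,\xi_4$ to $u^{(y)}$. Since $J_2=\rho_2\,(\omega(\xi_1)+\omega(\xi_2))/(\xi_1+\xi_2)$, this symbol equals
\begin{equation}\label{quartic}
\begin{cases}
a(\xi)b(\xi')\big(\omega'(\xi')-\omega'(\xi)\big)&\text{at }(\xi,-\xi,\xi',-\xi'),\\
0&\text{where }\{\xi_3,\xi_4\}=\{-\xi_1,-\xi_2\}.
\end{cases}
\end{equation}

\subsection{The sign of the sextic term}
Define
\begin{equation}\label{sigma}
\sigma(k)=\frac{k^2}{2\omega(k)-\omega(2k)}-\frac k{1-\omega'(k)} .
\end{equation}
The first term comes from the second harmonic and the second from the induced mean flow. As $k\to0$ we have $\sigma(k)=k^{-1}-2k^{-1}+O(k)$, and so $\sigma\omega''\to1$. We fix $\lambda_0$ such that $\sigma\omega''\ge\frac12$ on $(0,2\lambda_0]$.

\begin{lem}\label{lem:sign}
Let $y=0$, and let $a,b$ be weights supported in $k_1\le|\xi|\le k_2$, where $k_2<2\min(k_1,\lambda)$. In the mean of $P_{a,b}$ on the wave \eqref{stokes}, the coefficient of $A_0A^4$ is zero, and that of $A^6$ is $2\sigma(k)(ab'-a'b)(k)$.
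\end{lem}

\begin{proof}
All forms are evaluated on $U$. By \eqref{hom}, $J^a-c_*\rho^a$ is independent of $\vartheta$ up to $O_5$, and likewise for $b$. With $\tilde J=J-\omega'(k)\rho$, it follows that
\begin{equation}\label{det}
\av P_{a,b}=\av\rho^a\,\av\tilde J^b-\av\tilde J^a\,\av\rho^b+O_7 .
\end{equation}
None of these four means contains $A^3$. If $k\notin[k_1,k_2]$ they have no quadratic terms either, and both coefficients vanish.

Let $k\in[k_1,k_2]$. Then $a$ vanishes near $0$ and $2k$, and $\Pi=1$ near all points used below. We have $\av\rho^a=2a(k)A^2+O_3$. Since $\tilde J_2(k,-k)=0$, the mean $\av\tilde J^a$ is $O_3$. Put $\xi^0=(2k,-k,-k)$. The coefficients of $A_0A^2$ and $A^4$ in $\av\tilde J^a$ are
\[
X=6\tilde J_3(k,-k,0),\qquad Y=6\tilde J_4(k,k,-k,-k)+6g\tilde J_3(\xi^0).
\]
Write $\equiv$ for equality up to $a(k)$ times a number independent of $a$. Such terms cancel in \eqref{det}, so it suffices to show that $X\equiv0$ and $Y\equiv\sigma(k)a'(k)$.

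Near the points in question,
\begin{equation}\label{Nrho2}
3\cN\rho_2=\sum_{j=1}^3(\Xi-\xi_j)\,a(\xi_j-\Xi/2).
\end{equation}
Differentiating \eqref{hom} in $\xi_1$ at $(k,-k,0)$ gives $\tilde J_3=\partial_1\cN\rho_2=a(k)/3$ there. Thus $X\equiv0$.

Let $\partial=\partial_1+\partial_2$. We have $\Omega(\xi^0)=-k/g$ and $\Omega(h,k,-k-h)=h(1-\omega'(k))+O(h^2)$. From \eqref{Nrho2} and \eqref{hom},
\begin{equation}\label{values}
\rho_3(\xi^0)\equiv0,\qquad3\partial\cN\rho_2(\xi^0)\equiv ka'(k),\qquad3\rho_3(0,k,-k)\equiv-\frac{ka'(k)}{1-\omega'(k)} .
\end{equation}
Applying $\partial$ to \eqref{hom} at $\xi^0$ gives
\begin{equation}\label{d3}
k\,\partial\rho_3(\xi^0)+2g\tilde J_3(\xi^0)\equiv g\,\partial\cN\rho_2(\xi^0).
\end{equation}
Finally, since $\rho_3$ is even and symmetric,
\[
4\cN\rho_3(k+h,k,-k,-k)=(2k+h)\rho_3(2k+h,-k,-k)-2k\rho_3(2k,-k-h,-k)+2h\rho_3(h,k,-k).
\]
Differentiating \eqref{hom} with $n=4$ at $h=0$ therefore yields
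\begin{equation}\label{d4}
2\tilde J_4(k,k,-k,-k)\equiv k\,\partial\rho_3(\xi^0)+\rho_3(0,k,-k).
\end{equation}
By \eqref{values}--\eqref{d4}, $Y\equiv3g\,\partial\cN\rho_2(\xi^0)+3\rho_3(0,k,-k)\equiv\sigma(k)a'(k)$.
\end{proof}

\subsection{From one band to the next}

\begin{prop}\label{prop:step}
We have
\begin{align}
\cM&\lap\nu(\beta^2+\cM')+\delta^{p-8}(\cB'+\cS'),\label{eM}\\
\cB&\lap\delta^2\cE'+\nu\cB'+\nu^{-1}\cS',\label{eB}\\
\cS&\lesssim(T\cM^5\cB^2)^{1/3}.\label{eS2}
\end{align}
In case {\rm(i)} of Theorem \ref{thm:main} we also have
\begin{equation}\label{eS1}
\cS\lap\delta^2\cE'+\delta(\cB'+\cS')+\beta^5 .
\end{equation}
\end{prop}

\begin{proof}
The cutoffs denoted by $\chi,\chi_0,\chi_1,\chi_2$ below are real, even and tame.

\smallskip\noindent\emph{Proof of \eqref{eM}.}
Choose a weight $0\le a\le1$ that equals $1$ on $[r,R]$ and $0$ on $[0,r/2]$. In both cases of Theorem \ref{thm:main}, $\int\rho_2[u_0]\le\alpha^2\le\nu\beta^2$. Integrate \eqref{law} over $[0,t]\times\R$. By Lemma \ref{lem:multi}(a), the terms $\rho_3$, $\rho_4$ and $(\rho^a)^F$ contribute $\lap\nu(\beta^2+\cM')$. The symbol $\cN\rho_4$ is null, because $\cN\rho_4[U]=i\partial_x(J^a-c_*\rho^a)[U]$. So \eqref{fine} gives \eqref{eM} with $p=9$.

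\smallskip\noindent\emph{Proof of \eqref{eB} for the products \eqref{B1}.}
Let $\chi_1=1$ on $[k+r,R]$, with support in $k+\frac34r\le|\xi|\le2R$. Let $\chi_2=1$ on $[0,k+\frac14r]$, with support in $|\xi|\le k+\frac12r$. Take $a=\chi_1^2$, $b=\chi_2^2$ and
\[
q(\xi,\xi')=\chi_1(\xi)\chi_2(\xi')\sqrt{\omega'(\xi')-\omega'(\xi)},\qquad Q_y=q[u,u^{(y)}].
\]
By \eqref{omega}, the radicand is $\gtrapprox1$ on the support, so $q$ is tame. The function $Q_y$ is real, and $Q_y^2$ has the symbol $q(\xi_1,\xi_3)q(\xi_2,\xi_4)$. At the resonances this symbol takes the values \eqref{quartic}. Apply \eqref{crude} to $P_{a,b}-Q_y^2$ and use \eqref{mor}. This bounds $\sup_y\norm{Q_y}^2_{L^2_{t,x}}$ by the right side of \eqref{eB}. Now expand the tame symbol $\chi_1(\xi)\chi_2(\xi')(\omega'(\xi')-\omega'(\xi))^{-1/2}$ by Fourier inversion. This shows that each product in \eqref{B1} is a superposition of translates of the $Q_y$, with total weight $\lap1$.

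\smallskip\noindent\emph{Proof of \eqref{eB} for the products \eqref{B2}.}
Let $\chi=1$ on $[r,R]$, with support in $r/2\le|\xi|\le2R$. Take
\begin{equation}\label{ab}
a=\chi^2,\qquad b=\omega'\chi^2,\qquad q(\xi,\xi')=\one_{\xi>0>\xi'}\,\chi(\xi)\chi(\xi')\big(\omega'(\xi)-\omega'(\xi')\big),
\end{equation}
and define $Q_y$ as before. The symbol of $|Q_y|^2$ is $q(\xi_1,\xi_3)q(-\xi_2,-\xi_4)$. It vanishes for $\xi_3=-\xi_1$ because $\omega'$ is even, and for $\xi_4=-\xi_1$ because of the signs. Sum it over the exchanges $\xi_1\leftrightarrow\xi_2$ and $\xi_3\leftrightarrow\xi_4$. We obtain a symbol for $4|Q_y|^2$ that vanishes where $\{\xi_3,\xi_4\}=\{-\xi_1,-\xi_2\}$, and equals $a(\xi)a(\xi')(\omega'(\xi)-\omega'(\xi'))^2$ at $(\xi,-\xi,\xi',-\xi')$. By \eqref{quartic}, the estimate \eqref{crude} applies to
\[
P_{a,b}-P_{b,a}-4|Q_y|^2 .
\]
We conclude as before, since by \eqref{omega} the quotient $(\xi+\xi')/(\omega'(\xi)-\omega'(\xi'))$ is tame for $\xi,-\xi'\in[r/2,2R]$.

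\smallskip\noindent\emph{Proof of \eqref{eS2}.}
Apply the Gagliardo--Nirenberg inequality $\norm w_{L^3}^3\lesssim\norm w_{L^1}^{5/3}\norm{w_x}_{L^2}^{4/3}$ to $w=|f|^2$. Then use H\"older's inequality in time and \eqref{B2}.

\smallskip\noindent\emph{Proof of \eqref{eS1}.}
Let $r\le k_0\le\lambda=\lambda_0$. Let $\chi_0=1$ on $[k_0,\frac54k_0]$, with support in $\frac78k_0\le|\xi|\le\frac32k_0$. Use \eqref{ab} with $\chi=\chi_0^3$ and $y=0$, and put
\[
\psi=\one_{\xi>0}(4\sigma\omega'')^{1/6}\chi_0^2,\qquad P=P_{a,b}-P_{b,a}-4|Q_0|^2-|\psi(D)u|^6 .
\]
By the choice of $\lambda_0$, the function $\psi$ is real and tame. On the wave $U$, the form $Q_0$ involves only products of distinct harmonics lying in $\supp\chi$. Since $k$ and $2k$ do not both lie there, it is $O(A^4)$. Moreover, $P_{b,a}=-P_{a,b}$ and $4\sigma(ab'-a'b)=\psi^6$ on $(0,\infty)$. Lemma \ref{lem:sign} therefore shows that $P$ is null. By \eqref{fine} and \eqref{mor},
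\[
4\norm{Q_0}_{L^2_{t,x}}^2+\norm{\psi(D)u}_{L^6_{t,x}}^6\lap\delta^2\cE'+\delta(\cB'+\cS').
\]
Any $f\in\cP([r,R])$ splits into $\lap1$ pieces, each with frequencies in some interval $[k_0,\frac54k_0]$ or in $[\lambda,R]$. A piece of the first kind is the convolution of $\psi(D)u$ with a kernel of norm $\lap1$. A piece of the second kind contributes $\lap T\beta^6\le\beta^5$ by \eqref{boot}.
\end{proof}

\begin{prop}\label{prop:band}
If $c_0$ and $\delta_0$ are small enough, then $\cM_1\le\beta^2$ and $\cB_1\lap\nu\beta^2$.
\end{prop}

\begin{proof}
Put $\cZ_l=\cM_l+\delta^{p-8}(\nu^{-1}\cB_l+\nu^{-3}\cS_l)$, which is nondecreasing in $l$. We claim that
\[
\cZ_l\lap\nu(\beta^2+\cZ_{l+1}).
\]
For the first two terms of $\cZ_l$ this follows from \eqref{eM} and \eqref{eB}. For the third it follows from \eqref{eS1} in case (i). In case (ii) we have $T\delta^p\le\nu^{10}$, so \eqref{eS2} and $\cM_l\lap\delta^2$ give
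\[
\delta^{p-8}\nu^{-3}\cS_l\lap(T\delta^p\nu^{-7})^{1/3}\cZ_l\le\nu\cZ_l .
\]
This proves the claim, and hence $\cZ_l\le\nu^{1/2}(\beta^2+\cZ_{l+1})$.

Bernstein's inequality gives $\cB_l\lap T\delta^4$ and $\cS_l\lap T\delta^6$. Thus $\cZ_l$ and $\cB_l$ are at most $1/\alpha$ for all $l\le2l_0$. Since $l_0\sim\theta|\log\delta|$, we can choose $c_0$ and $\delta_0$ so that $\nu^{(l_0-2)/2}\le\alpha^4$. Iterating between $l_0$ and $2l_0$, we find
\[
\cM_1\le\cM_{l_0}\le\cZ_{l_0}\le2\nu^{1/2}\beta^2+\alpha^3\le\beta^2 .
\]
Consequently $\cS_{l_0}\lap T\beta^6\le\beta^5$, and \eqref{eB} gives $\cB_l\lap\nu(\beta^2+\cB_{l+1})$ for $l<l_0$. A second iteration gives $\cB_2\le\beta^2$, and one more step gives $\cB_1\lap\nu\beta^2$.
\end{proof}

\section{The Whitham equation}\label{sec:W}

\subsection{Weighted inequalities}
Put $\kappa=\lambda/100$. For $\ell\ge1$ let $\Phi(x)=\arctan(x/\ell)$. If $G=\Phi*\varrho$ with $0\le\varrho\in L^1$, then
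\begin{equation}\label{slow}
|G'(x+y)-G'(x)|\lesssim\ell^{-1}\jb y^2G'(x),
\end{equation}
because $\Phi'$ satisfies this inequality.

\begin{lem}\label{lem:gard}
There is $\varepsilon_\ell\lap\ell^{-1}$ such that, for these $G$ and real $f\in H^1$,
\begin{align*}
\Big|2\int Gf\,Lf+\int G'f\,\omega'(D)f\Big|&\le\varepsilon_\ell\int G'f^2,\\
\int G'f\,\omega'(D)f&\ge(\omega'(5\kappa)-\varepsilon_\ell)\int G'f^2&&\text{if }\supp\hat f\subset\{|\xi|\le2\kappa\},\\
\Big|\int G'f\,\omega'(D)f\Big|&\le(\omega'(10\kappa)+\varepsilon_\ell)\int G'f^2&&\text{if }\supp\hat f\subset\{|\xi|\ge40\kappa\}.
\end{align*}
\end{lem}

\begin{proof}
A multiplier of order $-\frac12$ has an integrable kernel with finite moments of all orders. Let $\mathsf k$ be the kernel of $\omega'(D)$. We have $-2\int GfLf=\int f\,[L,G]f$, and $[L,G]$ has the kernel $\mathsf k(x-x')(G(x)-G(x'))/(x-x')$. The first inequality follows from \eqref{slow} and the Cauchy--Schwarz inequality.

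Let $q$ be a real even multiplier whose kernel is a measure $\mathsf q$ with $\int\jb y^3\,d|\mathsf q|\lap1$. Commuting one factor $q(D)$ with $G'$, we find in the same way that
\[
\int G'f\,q(D)^2f\ge\int G'(q(D)f)^2-\varepsilon_\ell\int G'f^2 .
\]
Apply this to $q=\varphi(\xi/2\kappa)\sqrt{\omega'(\xi)-\omega'(5\kappa)}$ and to $q=(1-\varphi(\xi/20\kappa))\sqrt{\omega'(10\kappa)\pm\omega'(\xi)}$. By \eqref{omega}, each is a constant plus a symbol of order $-\frac12$, with seminorms $\lap1$.
\end{proof}

\subsection{Energy estimate at high frequencies}

\begin{prop}\label{prop:high}
The bound \eqref{boot} holds with $\beta/2$ in place of $\beta$.
\end{prop}

\begin{proof}
Put $\ul=\varphi(D/\kappa)u$ and $\uh=u-\ul$. Proposition \ref{prop:band} and \eqref{boot} give
\begin{equation}\label{tiny}
\norm{\one_{|D|\ge\kappa/2}u}_{H^s}\lap\beta,\qquad\norm u_{H^s}\lap\delta+\beta .
\end{equation}
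Let $\Theta$ be the multiplier $\jb\xi^s(1-\varphi(2\xi/\lambda))$, and let $\sT_u=u\partial_x+\frac12u_x$. Consider symbols $B(\tau,\xi)$ with $\tau\in\R$ or $\tau\in\R^2$. We say that $B$ has \emph{order $d$} if it is supported in $|\tau|\le4\kappa$, $|\xi|\ge40\kappa$, and $|\partial_\tau^i\partial_\xi^jB|\le\Lambda^{C_{ij}}\jb\xi^{d-j}$ for all $i,j$. The variables $\tau$ will be frequencies of $\ul$, so cutoffs in $\tau$ may be inserted freely.

\smallskip\noindent\emph{Step 1: a bounded normal form.}
The equation
\begin{equation}\label{homol}
LB[\ul,\uh]-B[L\ul,\uh]-B[\ul,L\uh]=2\Theta\sQ(\ul,\uh)-\sT_{\ul}\Theta\uh
\end{equation}
is solved by
\[
B(\tau,\xi)=\varphi\Big(\frac\tau{2\kappa}\Big)\frac{(\xi+\tau)\Theta(\xi+\tau)-(\xi+\tau/2)\Theta(\xi)}{\omega(\xi+\tau)-\omega(\xi)-\omega(\tau)} .
\]
For $|\tau|\le4\kappa$, the numerator vanishes if $\tau=0$ or $|\xi|\le46\kappa$. The denominator is $\tau\int_0^1(\omega'(\xi+t\tau)-\omega'(t\tau))\,dt$, and for $|\xi|\ge46\kappa$ this integral has modulus $\gtrapprox1$. So $B$ has order $s$.

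The function $z=\Theta u+B[\ul,\uh]$ has frequencies in $|\xi|\ge40\kappa$. It satisfies
\begin{equation}\label{zeq}
(\partial_t+L+\sT_u)z=f_1+f_2,
\end{equation}
where
\begin{align*}
f_1={}&\sT_{\ul}B[\ul,\uh]-2B[\ul,\sQ(\ul,\uh)]-B[\varphi(D/\kappa)\sQ(\ul,\ul),\uh],\\
f_2={}&\big(\sT_{\uh}\Theta\uh-\Theta\sQ(\uh,\uh)\big)+\big(\sT_{\uh}B[\ul,\uh]-B[\ul,\sQ(\uh,\uh)]\big)\\
&-B[\varphi(D/\kappa)\sQ(2\ul+\uh,\uh),\uh].
\end{align*}
We have $f_1=C[\ul,\ul,\uh]$ with $C$ of order $s$. Indeed, the only terms of higher order combine to $i\xi(B(\tau_1,\xi)-B(\tau_1,\xi+\tau_2))$.

If $|q|+\jb\xi|q'|\le\jb\xi^s$, then $|q(\xi+\xi')-q(\xi)||\xi|\lesssim|\xi'|\jb\xi^s+|\xi|\jb{\xi'}^s$. Since $s>\frac32$, Young's inequality gives
\begin{equation}\label{comm}
\norm{[q(D),f]\partial_xg}_{L^2}\lesssim\norm f_{H^s}\norm g_{H^s}.
\end{equation}
In particular,
\begin{equation}\label{comm2}
\norm{\sT_wq(D)w-q(D)\sQ(w,w)}_{L^2}\lesssim\norm w_{H^s}^2 .
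\end{equation}
We apply this with $q=\Theta$ and with $q=B(\tau,\cdot)$, writing $B[\ul,\cdot\,]=\int e^{ix\tau}\widehat{\ul}(\tau)B(\tau,D)\,d\tau$. Here $\norm{\widehat{\ul}}_{L^1}\lap\delta$, and $[\sT_w,e^{ix\tau}]$ has norm $\lesssim|\tau|\norm w_{H^s}$ on $L^2$. The last term of $f_2$ is bounded directly. We obtain
\begin{equation}\label{f2}
\norm{f_2}_{L^2}\lap\beta^2,\qquad\norm{z-\Theta u}_{L^2}\lap\delta\beta,\qquad\norm z_{L^2}\lap\beta .
\end{equation}

\smallskip\noindent\emph{Step 2: the term $f_1$.}
Put
\[
W=\jb\cdot^{-2}*|\ul|^2,\qquad\norm f_W^2=\int_0^T\!\!\int W|f|^2,\qquad V=\jb D^s(1-\varphi(D/20\kappa))u .
\]
We have $W\lap\delta^2$ and $W(x-y)\lesssim\jb y^2W(x)$. Since $\ul=\varphi(D/2\kappa)\ul$, we also have $|\ul(x-y)|^2\lap\jb y^2W(x)$. Multipliers of order zero are bounded on $L^2(W\,dx)$, because they are bounded on $L^2$ and their kernels decay rapidly away from the origin.

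By Fourier inversion in $\tau$,
\[
f_1=\int\ul(x-y_1)\ul(x-y_2)\,q_y(D)V\,dy,
\]
where the $q_y$ have order zero and seminorms $\lap\jb y^{-10}$. There is a similar formula for $B[\ul,\uh]$. Hence
\[
\int_0^T\!\!\int|f_1||z|\lap\norm V_W\norm z_W,\qquad\norm{B[\ul,\uh]}_W\lap\delta\norm V_W .
\]
The function $V-\Theta u$ has frequencies in $20\kappa\le|\xi|\le\lambda$. So $\norm{V-\Theta u}_W^2\lap\cB_1\lap\nu\beta^2$ by \eqref{B1} and Proposition \ref{prop:band}. It follows that $\norm V_W^2\lap\norm z_W^2+\nu\beta^2$. Together with \eqref{f2} and $T\beta\le\nu$, this gives
\begin{equation}\label{source}
\int_0^T\!\!\int|f_1+f_2||z|\lap\norm z_W^2+\nu\beta^2 .
\end{equation}

\smallskip\noindent\emph{Step 3: the long waves overtake $z$.}
We have $\partial_t\ul+L\ul+\sQ(\ul,\ul)=f_3$, where
\[
f_3=(1-\varphi(D/\kappa))\sQ(\ul,\ul)-\varphi(D/\kappa)\sQ(2\ul+\uh,\uh).
\]
Every interaction in $f_3$ involves a frequency of modulus at least $\kappa/2$. So $\norm{f_3}_{L^2}\lap\beta$ by \eqref{tiny}. Put
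\[
\mathcal I=\iint\Phi(x'-x)z^2(x)(\ul)^2(x')\,dx\,dx',
\]
and let $\mathcal J$ be the same integral with $\Phi'$ in place of $\Phi$. Thus $\mathcal I=\int(\Phi*z^2)(\ul)^2=-\int(\Phi*(\ul)^2)z^2$.

By Lemma \ref{lem:gard}, the terms containing $L$ contribute at least $(\omega'(5\kappa)-\omega'(10\kappa)-4\varepsilon_\ell)\mathcal J$ to $d\mathcal I/dt$. The transport terms are $\partial_x(uz^2)$ and $\frac23\partial_x(\ul)^3$, and they contribute at most $\Lambda^C(\delta+\beta)\mathcal J$ in absolute value. Now $\omega'(5\kappa)-\omega'(10\kappa)\gtrapprox1$. Taking for $\ell$ a large fixed power of $\Lambda$, we get
\[
\int_0^T\mathcal J\,dt\lap\delta^2\beta^2+\delta^2\int_0^T\!\!\int|f_1+f_2||z|+T\delta\beta^3 .
\]
Since $\Phi'\ge\ell^{-1}\jb x^{-2}$, the left side is $\gtrapprox\norm z_W^2$. Inserting \eqref{source} and absorbing the term $\delta^2\norm z_W^2$, we find $\norm z_W^2\lap\nu\beta^2$.

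\smallskip\noindent\emph{Step 4: conclusion.}
The operator $L+\sT_u$ is skew-symmetric, and $\norm{z(0)}_{L^2}\lap\alpha+\delta\beta$. So \eqref{zeq}, \eqref{source} and Step 3 give $\norm{z(t)}_{L^2}^2\lap\nu\beta^2$. By \eqref{f2}, $\norm{\Theta u(t)}_{L^2}^2\le\nu^{1/2}\beta^2\le\beta^2/4$.
\end{proof}

\subsection{Proofs of the main results for the Whitham equation}\label{sec:proofW}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $u_0\in H^\infty$. At $t=0$ the norm in \eqref{boot} is at most $\alpha<\beta/2$. By Proposition \ref{prop:high} and continuity, \eqref{boot} holds for all $T<T^*$ with $T\le\delta^\gamma/\alpha$. Then \eqref{tiny} bounds the $H^s$ norm, and the local theory gives $T^*>\delta^\gamma/\alpha$. Since $\beta\le\delta^{-\gamma}\alpha$, we obtain \eqref{tail}.

For general $u_0$, the data $\varphi(D/n)u_0$ satisfy the same hypotheses. By continuity of the flow, the solution with datum $u_0$ inherits \eqref{boot} and \eqref{tiny} as long as it exists in $[0,\delta^\gamma/\alpha]$. It therefore exists on the whole interval.
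\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:W}]
The function
\begin{equation}\label{scaling}
u(x,t)=\epsilon\eta(\sqrt\mu x,\sqrt\mu t)
\end{equation}
solves the equation with $\epsilon=\mu=1$. With $\delta=N_0\epsilon\mu^{-1/4}$ we have
\[
\norm{u_0}_{H^s}\le\delta,\qquad\norm{|D|^su_0}_{L^2}\le\delta\mu^{s/2},\qquad\epsilon\le\delta\le N_0\epsilon^{\gamma/4}.
\]
Apply Theorem \ref{thm:main}(i) with $\gamma/3$ in place of $\gamma$, with $\theta s\le\gamma/3$, and with
\[
\alpha=\delta\min(1,2^s\delta^{-\theta s}\mu^{s/2}).
\]
This is allowed for small $\epsilon$, since $\alpha\ge\epsilon^{1+2s}\ge e^{-c_0\log^2\delta}$. We obtain
\[
T^*\ge\sqrt\mu\,\delta^{\gamma/3}/\alpha\gtrsim\epsilon^{-1+2\gamma/3}\mu^{-\frac{2s-3}4},
\]
which gives \eqref{time1} for small $\epsilon$.

If $\mu\le\epsilon^{\gamma/7}$, then \eqref{time2} follows from \eqref{time1} for large $s$. Otherwise we apply Theorem \ref{thm:main}(ii) with the exponents $(2,\gamma/2)$ in place of $(s,\gamma)$, and with the corresponding $\theta=\theta_0$. Its hypothesis holds for $s\ge2+8/\theta$, because $\norm{\one_{|D|\ge\delta^{-\theta}}u_0}_{H^2}\le\delta^{1+\theta(s-2)}$. By persistence of regularity,
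\[
T^*\ge\sqrt\mu\,\delta^{-p+\gamma/2}\gtrsim\mu^3\epsilon^{-p+\gamma/2}\ge\epsilon^{-p+13\gamma/14}.
\]
This gives \eqref{time2} for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first claim follows from \eqref{time1} with $s$ large. For the second, use Theorem \ref{thm:main}(i) with $s=2$, $\gamma=\frac12$, $\theta\le\frac1{10}$ and $\delta\sim\epsilon^{3/4}$. The tail of the rescaled datum is $O(\exp(-\frac a2\delta^\theta\mu^{-1/2}))$. We may therefore take $\alpha=e^{-c_0\log^2\delta}$.
\end{proof}

\section{The Whitham--Boussinesq system}\label{sec:WB}

We now prove Propositions \ref{prop:step} and \ref{prop:high} for \eqref{WB}, with $p=8$. We keep the standing assumptions of Section \ref{sec:multi}, and go through each step that depends on the equation.

\subsection{Diagonal form and multilinear estimates}
Write $u=(\eta,\zeta)$ and $v=m(D)\zeta$. The system becomes
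\[
\partial_tu+\mathsf Lu+\sQ(u,u)=0,\qquad\mathsf Lu=(L\zeta,L\eta),\qquad\sQ(u,u)=\partial_x\big(\eta v,\tfrac12m^{-1}(D)v^2\big),
\]
with $\sQ$ symmetric and bilinear. It conserves $\int(m(D)\eta)^2+(1+\eta)v^2$. As long as $|\eta|\le\frac12$, this gives $\norm{m(D)u}_{L^2}\lesssim\delta$, and with \eqref{boot} it gives $\norm u_{H^s}\lap\delta+\beta$. By continuity these bounds hold on $[0,T]$. In particular, the part of $u$ with frequencies $\lap1$ has $L^2$ norm $\lap\delta$, which is all that we used of $L^2$ conservation.

The components $u^\pm=(\eta\pm\zeta)/2$ satisfy $\partial_tu^\iota+\iota Lu^\iota+\frac12\partial_x\varpi^\iota[u]=0$ for $\iota=\pm$. Here each frequency $\xi_j$ carries a \emph{label} $\iota_j=\pm$, forms are summed over labels, and
\[
\varpi^\iota(\xi_1,\xi_2)=\frac{m_1+m_2}2+\frac{\iota\,m_1m_2}{2m(\xi_1+\xi_2)},\qquad m_j=\iota_jm(\xi_j).
\]
Now $\Omega=\sum\iota_j\omega(\xi_j)$. In $\cN$ we replace $\Pi$ by $\Pi\varpi^\iota$ and sum over the label $\iota$ of the merged variable. Permutations move labels together with frequencies, while $\xi\mapsto-\xi$ fixes the labels. The bound on $F$ in \eqref{trunc} still holds, since $m(D)$ gains half a derivative.

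We define $\cP^\iota(I)$ using $u^\iota$, and we define $\cS$, \eqref{B1} and \eqref{B2} for each label. We also include in $\cB$ the quantities
\begin{equation}\label{B4}
\norm{fg}^2_{L^2_{t,x}},\qquad f\in\cP^\iota([r,R]),\quad g\in\cP^{-\iota}([-R,R]).
\end{equation}
In the definition of $\Sigma_n$, and in the ordering and separation used for Lemma \ref{lem:multi}, we replace $|\xi_j|$ by $\iota_j|\xi_j|$. A separated pair with opposite labels has an entry of modulus at least $2h$, so it is controlled by \eqref{B4}. Outside case I, $n-1$ of the numbers $\iota_j|\xi_j^*|$ lie within $4h$ of one another. Since two entries have modulus at least $cr/14$, these $n-1$ entries have one label and moduli $\gtrsim r$. The proof of Lemma \ref{lem:multi} then applies as written.

Lemma \ref{lem:div} covers equal labels. For the labels $(\iota,\iota,-\iota,-\iota)$ we have on $\Gamma_4$
\begin{equation}\label{mixed}
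\Omega=\iota(\xi_1+\xi_2)\Big(\frac{\omega(\xi_1)+\omega(\xi_2)}{\xi_1+\xi_2}+\frac{\omega(\xi_3)+\omega(\xi_4)}{\xi_3+\xi_4}\Big).
\end{equation}
Both quotients are averages of $\omega'$, so the bracket is tame and $\gtrapprox1$ for $|\xi|\lap1$. Hence division by $\Omega$ works as before, with zero set $\{\xi_1+\xi_2=0\}$. On this set $-\xi$ is again a permutation of $\xi$. Setting $\xi_4=0$ covers mixed labels on $\Gamma_3$. The only case left is degree four with exactly three equal labels, which we call \emph{unbalanced}.

A Stokes wave now has two mean levels $A_0=(A_0^+,A_0^-)$, and its leading term $2A\cos\vartheta$ has one label, the carrier. It is constructed as before, as a power series in $(A_0,A)$. Indeed, for carrier $+$ the factor $\iota m(nk)-m(k)$ vanishes only for $(\iota,n)=(+,1)$. For this carrier and $k\le2\lambda$, the second harmonics are $2g_\iota A^2\cos2\vartheta+O_3$, where
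\[
g_\iota=\frac{k\,\varpi^\iota(k,k)}{2\omega(k)-\iota\omega(2k)} .
\]
Here and below, unmarked frequencies have label $+$. We call $P$ null if the coefficients of $A_0^\pm A^4$ and $A^6$ vanish for both carriers. At the points of $\Sigma_5$ whose fifth entry is nonzero, we still have $|\Omega|\ge2\omega(k)-\omega(2k)$. So Lemma \ref{lem:null} holds, with the same proof, whenever $P_4$ has no unbalanced component.

\subsection{Interaction Morawetz estimates for the system}
A weight is now a pair $(a^+,a^-)$ of real, even, tame functions supported in $[-2R,2R]$, equal to a constant multiple of $(m,-m)$ on $[-r/4,r/4]$. We define $\rho_2$ by \eqref{hom} for equal labels, and put $\rho_2=0$ for mixed labels. On $\Gamma_3$, with $\{i,j,j'\}=\{1,2,3\}$,
\begin{equation}\label{momentum}
\sum_i\xi_im_i\varpi^{\iota_i}(\xi_j,\xi_{j'})=\tfrac12(m_1m_2+m_1m_3+m_2m_3)\sum_i\xi_i=0 .
\end{equation}
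This expresses the conservation of $\int\eta v$. It shows that $\cN\rho_2=0$ on $\Gamma_3\cap\{|\xi|\le r/4\}$, as in Lemma \ref{lem:flux}. We follow the construction of that lemma, except that for unbalanced labels we put
\[
\rho_4=-(1-\varphi(\Omega/\varsigma))\,\cN\rho_3/\Omega,\qquad J_4=0,\qquad\mathcal R=\varphi(\Omega/\varsigma)\,\cN\rho_3 .
\]
This adds the source $-i\mathcal R[u]$ to \eqref{law}, with $\mathcal R$ admissible. We claim that, for a suitable $\varsigma\gtrapprox1$,
\begin{equation}\label{R}
\norm{\mathcal R[u]}_{L^1_{t,x}}\lap\cB' .
\end{equation}
It suffices to show that every $\xi^*\in\supp\mathcal R$ is in case I of Lemma \ref{lem:multi}. If not, three entries with one label, say $\xi_1^*,\xi_2^*,\xi_3^*$, have moduli within $4h$ of some $k\ge10^3h$. We may assume that their sum is positive. Then $|\Xi|\le|\xi^*|/2$ forces $\xi_4^*<0$. Since $\xi_4^*$ has the opposite label, concavity gives
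\[
|\Omega|\ge2\omega(k-4h)-\omega(k+4h)\ge\omega(k)/2 .
\]
This is impossible on $\supp\mathcal R$ if $\varsigma=\omega(h)/4$, and \eqref{R} follows.

By \eqref{R}, the estimate \eqref{mor} remains valid. Integrating \eqref{law} and using \eqref{R} and Lemma \ref{lem:multi}(a),(b), we obtain \eqref{eM} with $p=8$. The proof of \eqref{eS2} is unchanged.

The symmetry $(\eta,v)(x)\mapsto(\eta,-v)(-x)$ exchanges the labels. For \eqref{eB} and \eqref{eS1} we may therefore assume that $f$ has label $+$. The quartic part of $P_{a,b}$ has no unbalanced component. If $\xi$ has label $+$ and $\xi'$ has label $\iota$, the first line of \eqref{quartic} becomes $a^+(\xi)b^\iota(\xi')(\iota\omega'(\xi')-\omega'(\xi))$. By \eqref{mixed}, the second line is needed only for equal labels.

For \eqref{B1} and \eqref{B4}, take $a=(\chi_1^2,0)$ and $b=(m\chi_+^2,-m\chi_-^2)$, where $\chi_+=\chi_2$ and $\chi_-=\varphi(\cdot/R)$. Put
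\[
q^\iota(\xi,\xi')=\chi_1(\xi)\chi_\iota(\xi')\sqrt{m(\xi')\big(\omega'(\xi')-\iota\omega'(\xi)\big)}.
\]
Then \eqref{crude} applies to $P_{a,b}-\sum_\iota\big(q^\iota[u^+,(u^\iota)^{(y)}]\big)^2$, and we conclude as before. For \eqref{B2}, use the weights \eqref{ab} on the label $+$ and zero on the label $-$. This proves \eqref{eB}.

For \eqref{eS1} we need Lemma \ref{lem:sign} for weights that vanish on the label $-$. The terms of degree four in $\mathcal R[U]$ involve both labels, so they contain a factor $A_0^\pm$. They change \eqref{det} only by terms of degree six with such a factor, which affect neither coefficient. If the carrier is $-$, or if $k\notin[k_1,k_2]$, both coefficients vanish as before.

In the remaining case, the $j$th term of \eqref{Nrho2} acquires the factor $\varpi^{\iota_j}$, evaluated at the other two entries. Write $\xi^\iota$ for the frequency $\xi$ with label $\iota$. Near $(k,-k)$, the symbol $\cN\rho_2(\xi_1,\xi_2,0^\iota)$ is $\rho_2(\xi_1,\xi_2)$ times a function that is independent of $a$ and vanishes at $(k,-k)$. So $X\equiv0$ for both mean levels. Put $\xi^0_\iota=((2k)^\iota,-k,-k)$. The formulas \eqref{values}--\eqref{d4} become $\rho_3(\xi_\iota^0)\equiv0$ and
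\begin{gather*}
3\partial\cN\rho_2(\xi^0_\iota)\equiv k\varpi^+((2k)^\iota,-k)\,a'(k),\qquad
3\rho_3(0^\iota,k,-k)\equiv-\frac{k\varpi^+(0^\iota,k)}{\iota-\omega'(k)}\,a'(k),\\
k\varpi^\iota(k,k)\,\partial\rho_3(\xi^0_\iota)+2g_\iota\tilde J_3(\xi^0_\iota)\equiv g_\iota\,\partial\cN\rho_2(\xi^0_\iota),\\
2\tilde J_4(k,k,-k,-k)\equiv\sum_\iota\Big(k\varpi^\iota(k,k)\,\partial\rho_3(\xi^0_\iota)+\varpi^\iota(k,-k)\rho_3(0^\iota,k,-k)\Big).
\end{gather*}
Since $Y=6\tilde J_4(k,k,-k,-k)+6\sum_\iota g_\iota\tilde J_3(\xi_\iota^0)$, Lemma \ref{lem:sign} holds with
\begin{equation}\label{sigmaWB}
\sigma(k)=k\sum_{\iota=\pm}\Big(g_\iota\,\varpi^+((2k)^\iota,-k)-\frac{\varpi^\iota(k,-k)\,\varpi^+(0^\iota,k)}{\iota-\omega'(k)}\Big).
\end{equation}
As $k\to0$, the contribution of $\iota=-$ is $O(k)$. When all labels are $+$ we have $\varpi^+=\frac32+O(k^2)$. Hence $\sigma(k)=-\frac9{4k}+O(k)$ and $\sigma\omega''\to\frac94$. We again fix $\lambda_0$ so that $\sigma\omega''\ge\frac12$ on $(0,2\lambda_0]$. The proof of \eqref{eS1} now applies to $u^+$.

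This proves Proposition \ref{prop:step} for the system. Proposition \ref{prop:band} follows, since its proof was written for both values of $p$.

\subsection{Energy estimate for the system}
We follow the four steps of Proposition \ref{prop:high}, with $\mathsf L$ in place of $L$ and with
\[
\sT_uz=v\partial_xz+\big(\tfrac12v_xz_1+L(\eta z_2),\,0\big).
\]
We use the symmetrizer of \cite{Pa,PSTT}. Let $z$ solve $(\partial_t+\mathsf L+\sT_u)z=f$, and put $e=z_1^2+(1+\eta)z_2^2$ and $\tilde z_2=(1+\eta)z_2$. The equation for $\eta$ gives
\begin{equation}\label{e}
\partial_te+\partial_x(ve)+2z_1L\tilde z_2+2\tilde z_2Lz_1=2(z_1,\tilde z_2)\cdot f .
\end{equation}

\smallskip\noindent\emph{Step 1.}
The right side of \eqref{homol} is now $i\big(n_1[v^\flat,\eta^\sharp]+n_2[\eta^\flat,\zeta^\sharp],\ n_3[v^\flat,\zeta^\sharp]\big)$, where, up to the cutoff $\varphi(\tau/2\kappa)$,
\begin{align*}
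n_1&=(\xi+\tau)\Theta(\xi+\tau)-(\xi+\tau/2)\Theta(\xi),\\
n_2&=(\xi+\tau)\big(\Theta(\xi+\tau)m(\xi)-m(\xi+\tau)\Theta(\xi)\big),\\
n_3&=(\xi+\tau)\Theta(\xi+\tau)m(\xi)/m(\xi+\tau)-\xi\Theta(\xi).
\end{align*}
These are $\tau$ times symbols of orders $s$, $s-\frac12$ and $s$. Let the output, $\uh$ and $\ul$ have the labels $\iota$, $\iota'$ and $\iota''$. Then \eqref{homol} is solved by
\[
B^{\iota\iota'\iota''}=\frac{\iota''m(\tau)(n_1+\iota\iota'n_3)+\iota'n_2}{2\big(\iota\omega(\xi+\tau)-\iota'\omega(\xi)-\iota''\omega(\tau)\big)} .
\]
If $\iota\ne\iota'$, the denominator has modulus at least $|\omega(\xi)|$, and the quotient has order $s-\frac12$. If $\iota=\iota'$, the denominator is $2\tau\big(\iota\int_0^1\omega'(\xi+t\tau)\,dt-\iota''m(\tau)\big)$. The bracket has modulus $\gtrapprox1$, and the quotient is $-(n_1+n_3)/2\tau$ up to order $s-\frac12$. As a matrix acting on $\uh$, we thus have
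\begin{equation}\label{scalar}
B=B_0\,\mathrm{Id}+B_1,\qquad B_0\text{ of order }s,\quad B_1\text{ of order }s-\tfrac12 .
\end{equation}

Equation \eqref{zeq} holds with the same formulas for $f_1$ and $f_2$. Up to order zero, both $\sT_{\ul}$ and $2\sQ(\ul,\cdot)$ equal $v^\flat\partial_x+\eta^\flat LE$, where $E(z_1,z_2)=(z_2,0)$. The first term is scalar. The second has order $\frac12$, and $[E,B]=[E,B_1]$ has order $s-\frac12$. So the symbol of $f_1$ again has order $s$.

To obtain \eqref{f2} we must check \eqref{comm2} for $q=q_0\mathrm{Id}+q_1$ as in \eqref{scalar}. For this purpose write $w=(\eta,\zeta)$ and $v=m(D)\zeta$. Then
\[
\sQ(w,w)=v\partial_xw+\big(\eta v_x,\ [m^{-1}(D),v]v_x\big).
\]
Since $\omega$ is Lipschitz, $\sT_w$ differs from $v\partial_x+\eta LE$ by an operator of norm $\lesssim\norm w_{H^s}$ on $L^2$. The terms left to estimate are
\[
[q(D),v]\partial_xw,\qquad[q_0(D),\eta]v_x,\qquad\eta LEq_1(D)w,\qquad q_1(D)(\eta v_x,0),\qquad q(D)\big(0,[m^{-1}(D),v]v_x\big).
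\]
The first two are bounded by \eqref{comm}. The next two are bounded because $q_1$ has order $s-\frac12$ and $\eta v_x\in H^{s-1/2}$. For the last, use $\norm v_{H^{s+1/2}}\lesssim\norm w_{H^s}$ and
\[
\jb{\xi+\xi'}^s\,|m^{-1}(\xi+\xi')-m^{-1}(\xi)|\,|\xi|\lesssim|\xi'|\jb\xi^{s+\frac12}+|\xi|\jb{\xi'}^{s+\frac12}.
\]

\smallskip\noindent\emph{Step 2} uses only the orders of the symbols and the bound on $\cB_1$, which now includes \eqref{B4}. So \eqref{source} holds.

\smallskip\noindent\emph{Step 3.}
Put $w_\pm=m^{1/2}(D)(\ul)^\pm$ and $\varrho=w_+^2-w_-^2$. By \eqref{momentum}, the symmetrized cubic symbol in $\partial_t\varrho$ vanishes on $\Gamma_3$. Dividing it by $\Xi$, we find
\[
\partial_t\varrho=-2w_+Lw_+-2w_-Lw_-+\partial_xJ_*[w]+f_4,\qquad\norm{f_4}_{L^1}\lap\delta\beta,
\]
where $w=(w_+,w_-)$ and $J_*$ is a tame cubic symbol supported in $|\xi|\lesssim\kappa$. Define
\[
\mathcal I=\iint\Phi(x'-x)e(x)\varrho(x')\,dx\,dx',\qquad\mathcal J=\iint\Phi'(x'-x)e(x)|w(x')|^2\,dx\,dx' .
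\]
Let $o$ denote any quantity of modulus $\lap\ell^{-1}+\delta+\beta$. By Lemma \ref{lem:gard} and \eqref{slow}, the terms of $\partial_t\varrho$ other than $f_4$ contribute at least $(\omega'(5\kappa)+o)\mathcal J$ to $d\mathcal I/dt$.

For $\partial_te$, take $G=\Phi*w_+^2$ or $G=\Phi*w_-^2$. Polarize the first inequality of Lemma \ref{lem:gard}, and then replace $\tilde z_2$ by $z_2$. This gives
\[
-2\int G(z_1L\tilde z_2+\tilde z_2Lz_1)=\frac12\sum_\pm\pm\int G'(z_1\pm z_2)\,\omega'(D)(z_1\pm z_2)+o\int G'e .
\]
By the third inequality of that lemma, the modulus of this expression is at most $(\omega'(10\kappa)+o)\int G'e$. The term $\partial_x(ve)$ contributes $o\int G'e$. Apart from the sources, we therefore have
\[
\frac{d\mathcal I}{dt}\ge\big(\omega'(5\kappa)-\omega'(10\kappa)+o\big)\mathcal J .
\]
Moreover $W\lap\jb\cdot^{-2}*|w|^2$, since $\ul$ is obtained from $w$ by a tame, compactly supported multiplier. As before, we conclude that $\norm z_W^2\lap\nu\beta^2$.

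\smallskip\noindent\emph{Step 4.}
Integrate \eqref{e}. The terms containing $L$ cancel, and $e\sim|z|^2$. With \eqref{source} this gives $\norm{z(t)}_{L^2}^2\lap\nu\beta^2$. So Proposition \ref{prop:high} holds for the system.

\subsection{Proofs of the main results for the system}
The bound $\norm u_{H^s}\lap\delta+\beta$ keeps $1+\eta\ge\frac12$. The continuity argument of Section \ref{sec:proofW} therefore proves Theorem \ref{thm:main} with $p=8$. Apply the rescaling \eqref{scaling} to $(\eta,m^{-1}(\sqrt\mu D)v)$. The remaining two proofs in Section \ref{sec:proofW} then give Theorem \ref{thm:WB} and Corollary \ref{cor} for \eqref{WB}. \qed

\begin{thebibliography}{99}
\bibitem{AD} T. Alazard and J.-M. Delort, \emph{Sobolev estimates for two dimensional gravity water waves}, Ast\'erisque 374 (2015).
\bibitem{Al} S. Alinhac, \emph{The null condition for quasilinear wave equations in two space dimensions I}, Invent. Math. 145 (2001).
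\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Sharp global well-posedness for KdV and modified KdV on $\R$ and $\mathbb T$}, J. Amer. Math. Soc. 16 (2003).
\bibitem{EGW} M. Ehrnstr\"om, M. D. Groves and E. Wahl\'en, \emph{On the existence and stability of solitary-wave solutions to a class of evolution equations of Whitham type}, Nonlinearity 25 (2012).
\bibitem{EW} M. Ehrnstr\"om and Y. Wang, \emph{Enhanced existence time of solutions to evolution equations of Whitham type}, arXiv:2008.12722.
\bibitem{FM} T. Fradin and B. Melinand, \emph{Large-time existence for the gravity water waves equations}, arXiv:2611.32994.
\bibitem{HIT} H. Huang, M. Ifrim and D. Tataru, \emph{Enhanced lifespan bounds for 1D quasilinear Klein--Gordon flows}, arXiv:2602.08055.
\bibitem{HITW} J. K. Hunter, M. Ifrim, D. Tataru and T. K. Wong, \emph{Long time solutions for a Burgers--Hilbert equation via a modified energy method}, Proc. Amer. Math. Soc. 143 (2015).
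\bibitem{Hur} V. M. Hur, \emph{Wave breaking in the Whitham equation}, Adv. Math. 317 (2017).
\bibitem{HJ} V. M. Hur and M. A. Johnson, \emph{Modulational instability in the Whitham equation for water waves}, arXiv:1312.1579.
\bibitem{HP} V. M. Hur and A. K. Pandey, \emph{Modulational instability in a full-dispersion shallow water model}, arXiv:1608.04685.
\bibitem{IT1} M. Ifrim and D. Tataru, \emph{Global solutions for 1D cubic defocusing dispersive equations: Part I}, arXiv:2205.12212.
\bibitem{IT2} M. Ifrim and D. Tataru, \emph{Long time solutions for 1D cubic dispersive equations, Part II: the focusing case}, arXiv:2210.17007.
\bibitem{IT3} M. Ifrim and D. Tataru, \emph{Global solutions for 1D cubic dispersive equations, Part III: the quasilinear Schr\"odinger flow}, arXiv:2306.00570.
\bibitem{IT4} M. Ifrim and D. Tataru, \emph{Global solutions for 1D cubic defocusing dispersive equations, Part IV: general dispersion relations}, arXiv:2410.10052.
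\bibitem{KT} M. Kamet and A. Tesfahun, \emph{Enhanced lifespan of solutions to Whitham--Boussinesq system with surface tension}, arXiv:2609.23612.
\bibitem{KLPS} C. Klein, F. Linares, D. Pilod and J.-C. Saut, \emph{On Whitham and related equations}, arXiv:1706.08712.
\bibitem{KS} C. Klein and J.-C. Saut, \emph{A numerical approach to blow-up issues for dispersive perturbations of Burgers' equation}, Phys. D 295/296 (2015).
\bibitem{Pa} M. O. Paulsen, \emph{Long time well-posedness of Whitham--Boussinesq systems}, Nonlinearity 35 (2022).
\bibitem{PSTT} D. Pilod, S. Selberg, N. S. Taki and A. Tesfahun, \emph{Improved existence time for the Whitham equation and a Whitham--Boussinesq system}, arXiv:2508.08809.
\bibitem{PV} F. Planchon and L. Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).
\bibitem{TS} A. Tesfahun and S. Selberg, \emph{Improved existence time for a capillary-gravity Boussinesq system}, arXiv:2609.39891.
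\end{thebibliography}

\end{document}
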